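\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\EX{\mathbb{E}}
\def\PR{\mathbb{P}}
\def\dif{\mathrm{d}}
\def\e{\mathrm{e}}
\def\eps{\epsilon}
\def\tr{\operatorname{tr}}
\def\by{\mathbf{y}}

\title{Langevin approximations for stochastic neural fields:\\ non-existence, a well-posed equation and the optimal time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buckwar and Riedler formally derived a Langevin equation for the Wilson--Cowan master equation with $N$ neurons per unit volume. They left open whether it has solutions, and which diffusion is the correct approximation. We show that their equation has no solution, even locally in time. Adding one relaxation variable gives an equation that is well posed with space-time white noise in every dimension. Our main result is that, on a fine spatial mesh, noisy recordings of duration $T$ of this equation and of the network differ by at most $C\sqrt{T/N}$ in total variation. No stability is assumed, so the dynamics may be multistable, critical or chaotic. The horizon $T\sim N$ is optimal among diffusions whose coefficients are correct to the natural order, whereas the linear noise approximation can fail just beyond time $\log N$. The same bound holds for the chemical Langevin equation with non-degenerate noise. The proof compares each process with a Kalman filter, using a Stein identity and a Lindeberg interpolation.
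\end{abstract}

\section{Introduction}

This paper concerns the noise that has to be added to the Wilson--Cowan equation
\begin{equation}\label{wc}
\dot\nu(t,x)=-\nu(t,x)+f\Bigl(\int_D w(x,y)\nu(t,y)\,\dif y+I(t,x)\Bigr)
\end{equation}
in order to describe a network with a large but finite number $N$ of neurons per unit volume. The network is modelled by the master equation of \cite{Bressloff}; see also \cite{BuiceCowan}. Buckwar and Riedler \cite{BR} proved a law of large numbers and a martingale central limit theorem for this model, and formally derived two diffusion approximations. Write $F(\nu,t)$ for the last term in \eqref{wc}, put $\eps=N^{-1/2}$, and let $\dif W$ be space-time white noise. Their Langevin equation and their linear noise approximation are\footnote{We set the time constant to one and correct the sign of the leak term in the arXiv version of \cite{BR}.}
\begin{align}
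\dif V&=(-V+F(V,t))\,\dif t+\eps\sqrt{V+F(V,t)}\,\dif W,\label{cle}\\
\dif U&=(-U+F(U,t))\,\dif t+\eps\sqrt{\nu^*(t)+F(\nu^*(t),t)}\,\dif W,\label{lna}
\end{align}
where $\nu^*$ solves \eqref{wc}. Two questions were left open in \cite[Sec.~2.3]{BR}.
\begin{enumerate}
\item[(A)] Does \eqref{cle} have a solution, and in which space?
\item[(B)] Which diffusion, if any, approximates the network correctly? This was considered probably undecidable, for want of a criterion.
\end{enumerate}

The answer to (A) is negative. We propose instead the system
\begin{equation}\label{new}
\dif V=(-V+F(V,t))\,\dif t+\eps\sqrt{\rho+F(V,t)}\,\dif W,\qquad \dot\rho=-\rho+F(V,t),
\end{equation}
which is well posed without any smoothing of the noise. For (B) we use an operational criterion: an approximation is correct up to time $T$ if no statistical test, applied to a recording of duration $T$, can tell it from the network. The recording may resolve the fluctuations of size $\eps$ to any fixed relative precision. We prove that \eqref{new} is correct for $T=o(N)$ whatever the dynamics of \eqref{wc}, that this horizon is optimal, and that \eqref{lna} can fail as soon as $T\gg\log N$.

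The difficulty lies in the length of the time interval. In finite dimensions, Kurtz \cite{Kurtz} couples a density-dependent Markov chain to its Langevin equation with error $O(\log N/N)$. The constant comes from Gronwall's inequality and grows exponentially in $T$, which restricts the result to $T\le c\log N$. Second-order approximations of Hawkes networks are likewise known on bounded intervals \cite{DL,CO}. Longer times have been reached near a stable equilibrium \cite{Prodhomme} and near a stable front \cite{EFHP}. Noise matters most, however, where stability is absent: near saddles, at bifurcations and in chaotic regimes. There two paths driven by nearly the same noise separate after a logarithmic time. We know of no earlier result that reaches a power of $N$ without a stability hypothesis, even for finitely many populations.

Several earlier works are close in spirit. Konakov, Mammen and Woerner \cite{KMW} compare a subsampled finite-dimensional Markov chain with its diffusion limit in total variation. They use Edgeworth expansions for transition densities and observe the full state. Our signals are infinite-dimensional, partially observed and have no densities. That the extended Kalman filter is nearly optimal for diffusions with small noise goes back to Picard \cite{Picard}; the conditionally Gaussian filter is from \cite{LS}. The interpolation we use is a version of Lindeberg's method. Our non-existence theorem parallels the rigidity of the Dean--Kawasaki equation \cite{KLR}, for which regularised versions with small weak error on bounded intervals were found in \cite{CF,DKP}. Replacing the number of active neurons by a filtered rate, as in \eqref{new}, resembles the closure in \cite{SDG}. Neural fields with prescribed, spatially correlated noise are treated in \cite{FI,KR}.

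Sections \ref{s:macro} and \ref{s:micro} introduce the models. The results are stated in Section \ref{s:results}, discussed in Section \ref{s:disc} and proved in Section \ref{s:proofs}. The appendix treats the well-posedness of \eqref{new}.

\medskip
\emph{Notation and conventions.} Let $D\subset\R^d$ be a bounded Lipschitz domain and fix any integer $\alpha>d/2+1$. We put $S=H^\alpha(D)$, $L=L^2(D)$ and $E=S^*$, so that $S\subset L\subset E$. The pairing $\langle\cdot,\cdot\rangle$ between $E$ and $S$ extends the inner product of $L$. Norms are $|\cdot|_S$, $|\cdot|_L$ and, in $E$, simply $|\cdot|$. The last symbol also denotes Euclidean norm and Lebesgue measure. The space $S$ is an algebra of Lipschitz functions and is stable under composition with smooth functions. Every orthonormal basis of $S$ satisfies $\sum_i\varphi_i(x)^2=|\delta_x|^2\le C$, so the embedding $S\subset L$ is Hilbert--Schmidt. For a bilinear form $\Gamma$ on $S$, $\|\Gamma\|$ is its norm and $\tr\Gamma=\sum_i\Gamma(\varphi_i,\varphi_i)$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable and $\|\cdot\|_0$ for the supremum norm. Positive constants $c,C$ may change from line to line.

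\subsection{The macroscopic model}\label{s:macro}

We assume that $w$ is smooth on $\R^d\times\R^d$, that $I$ is bounded with bounded continuous first derivatives on $\R_+\times\R^d$, and that $f$ is bounded with two bounded continuous derivatives and $\inf f>0$. Remark \ref{r:sigmoid} relaxes the last condition to $f>0$. No sign or symmetry is required of $w$. For $v\in E$ put
\[
u(v,t)(x)=\langle v,w(x,\cdot)\rangle+I(t,x),\qquad F(v,t)=f(u(v,t)).
\]

\subsection{The master equation}\label{s:micro}

Partition $D$ into measurable cells $D_1,\dots,D_P$ of positive measure and diameter at most $\delta$. The population in $D_k$ has size parameter $l(k)=N|D_k|$, and $\Theta^k_t\in\mathbb N_0$ counts its active neurons. The activity is
\[
\nu_t=\sum_{k=1}^P\frac{\Theta_t^k}{l(k)}\,\mathbb I_{D_k}.
\]
For a function $g$, let $\bar g$ be the piecewise constant function given by its cell averages $\bar g_k$. The chain has the transitions
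\[
\Theta^k\to\Theta^k+1\ \text{ at rate }\ l(k)f\bigl(\overline{u(\nu_t,t)}_k\bigr),\qquad
\Theta^k\to\Theta^k-1\ \text{ at rate }\ \Theta^k .
\]
This is the model of \cite[Sec.~2]{BR} with uniform neuron density. Its drift is $-\nu+\bar F(\nu,t)$, where $\bar F(v,t):=f(\overline{u(v,t)})$. The initial state is deterministic with $0\le\nu_0\le1$, and all approximations start from $\nu_0$.

\section{A precise formulation of the results}\label{s:results}

\subsection{Non-existence for the formal Langevin equation}

We use the weakest usual notion of solution. A \emph{local solution} of \eqref{cle} consists of a stopping time $\tau$ and a continuous adapted $E$-valued process $V$, on some filtered probability space, such that for every $\phi\in S$
\[
M_t(\phi)=\Bigl\langle V_{t\wedge\tau}-\nu_0-\int_0^{t\wedge\tau}(-V_s+F(V_s,s))\,\dif s,\ \phi\Bigr\rangle
\]
is a local martingale with quadratic variation $\eps^2\int_0^{t\wedge\tau}\langle V_s+F(V_s,s),\phi^2\rangle\,\dif s$. This covers every choice of square root and of Wiener process considered in \cite{BR}, and distributions of any finite order.

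\begin{theorem}[Non-existence]\label{t:no}
Let $\eps>0$. Suppose that for some $x_0\in D$ we have $f'(u(\nu_0,0)(x_0))\ne0$ and $w(x_0,\cdot)\not\equiv0$ on $D$. Then every local solution of \eqref{cle} has $\tau=0$ almost surely.
\end{theorem}

The hypothesis holds for every coupled network with $f'>0$. The reason for the theorem is that $V+F(V,t)$ must be a non-negative measure. On a small set, square-root noise drives this measure to zero almost at once, and the noise arriving through $F$ then makes it negative.

\subsection{The Langevin approximation on long time intervals}

In \eqref{new}, the variable $\rho$ is the activity that the past activation rates would have produced without noise. It is a bounded non-negative function, and it differs from $V$ by $O(\eps)$ in $E$.

\begin{proposition}\label{p:wp}
For every $\eps>0$, the system \eqref{new} with $V_0=\rho_0=\nu_0$ has a unique global strong solution with continuous paths in $E\times L$. Moreover $0\le\rho_t\le\max(1,\|f\|_0)$. The same holds with $\bar F$ in place of $F$.
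\end{proposition}

A \emph{recording scheme} consists of finitely many channels $\phi_1,\dots,\phi_m\in S$, a sampling step $h>0$ and a noise level $\sigma>0$. The recording of an $E$-valued process $X$ is
\[
Y_k=\bigl(\langle X_{t_k},\phi_i\rangle\bigr)_{i\le m}+\sigma\eps\,\gamma_k,\qquad t_k=kh,\quad k\ge1,
\]
where the $\gamma_k$ are independent standard normal vectors, independent of $X$. Some measurement noise is needed, because $\nu_t$ takes only countably many values. We write $d_T(X,X')$ for the total variation distance between the laws of the entire recordings $(Y_k)_{t_k\le T}$ of $X$ and of $X'$.

\begin{theorem}[Long-time approximation]\label{t:main}
Let $V$ solve \eqref{new} and put $\eta=N^{-1/2}+N^{1/2}\delta^2$. For every recording scheme there is a constant $C$ such that, for all $N\ge1$, all partitions, all initial states and all $T\ge1$,
\begin{equation}\label{tv}
d_T(\nu,V)\le C\sqrt T\,\eta .
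\end{equation}
For every $\kappa>0$ there is also a constant $C_\kappa$, with the same uniformity, and a coupling of $\nu$ and $V$ such that
\begin{equation}\label{coup}
\PR\Bigl[\sup_{t\le T}|\nu_t-V_t|>N^{-1/2+\kappa}\Bigr]\le C_\kappa\sqrt T\,\eta .
\end{equation}
If $F$ is replaced by $\bar F$ in \eqref{new}, both bounds hold with $\eta=N^{-1/2}+\delta^2$.
\end{theorem}

For cubic cells with $l$ neurons each, $\delta$ is of order $(l/N)^{1/d}$. The bound for the continuum equation is then $C\sqrt{T/N}$ if $d=1$ and $l\le\sqrt N$, or if $d=2$ and $l$ is bounded. With $\bar F$ it is $C\sqrt{T/N}$ whenever $l\le N^{1-d/4}$.

\begin{remark}\label{r:sigmoid}
The theorem remains true if $f>0$ but $\inf f=0$, as for the logistic gain function. See Section \ref{s:pfmain}(c).
\end{remark}

\subsection{An invariance principle}

Theorem \ref{t:main} is a case of a general result. In this subsection, $S\subset L$ are arbitrary separable Hilbert spaces with a dense Hilbert--Schmidt embedding of norm at most one, and $E=S^*$. The coefficients satisfy the following conditions.
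\begin{enumerate}
\item[(H1)] The map $F:E\times\R_+\to L$ and its Fr\'echet derivative $F'$ in the first argument are continuous, and $F'(\cdot,t)$ is Lipschitz uniformly in $t$. There is a Hilbert--Schmidt operator $B$ from $E$ into a Hilbert space such that $|F'(v,t)z|_L\le|Bz|$ for all $v,z,t$.
\item[(H2)] For each c\`adl\`ag path $v$ in $E$, $a_t[v]$ is a symmetric operator on $L$ with $c\le a_t[v]\le C$. It is strongly continuous in $t$ wherever $v$ is continuous, and as forms on $S$,
\[
\|a_t[v]-a_t[v']\|\le C|v_t-v'_t|+C\int_0^t\e^{-(t-s)}|v_s-v_s'|\,\dif s .
\]
\end{enumerate}

\begin{definition}\label{d:adm}
Let $0<\eps\le\eta\le1$ and $x_0\in E$. A process $X$ is \emph{admissible} if
\[
X_t=x_0+\int_0^t\bigl(-X_s+F(X_s,s)+\eps\beta_s\bigr)\,\dif s+\eps M_t ,
\]
where $\beta$ is progressively measurable and $M$ is a square-integrable $E$-valued martingale with $M_0=0$, subject to the following conditions. The predictable covariation of $M$ is $\int_0^t\Gamma_s\,\dif s$, with forms $\Gamma_s$ on $S$. Its jump measure has a compensator $n_s(\dif z)\,\dif s$, and its jumps have norm at most $C\eps$. Finally, for all $t$ and all $p<\infty$,
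\[
\|\tr\Gamma_t\|_p\le C_p,\qquad \bigl\|\,|\beta_t|+\|\Gamma_t-a_t[X]\|\,\bigr\|_p\le C_p\,\eta .
\]
\end{definition}

Admissible processes need not be Markovian.

\begin{theorem}[Invariance principle]\label{t:inv}
Let $X$ and $X'$ be admissible for the same $F,a,x_0,\eps,\eta$. Then \eqref{tv} and \eqref{coup} hold for $X$ and $X'$, with $N=\eps^{-2}$. The constants depend only on the spaces, the recording scheme (respectively $\kappa$), the operator $B$, and the constants in \textup{(H1)}, \textup{(H2)} and Definition \ref{d:adm}.
\end{theorem}

\begin{corollary}[Chemical Langevin equation]\label{c:cle}
Let $X$ be a Markov chain in $\R^d$ that jumps by $j/N$ at rate $Nr_j(X)$, for $j$ in a finite set. Suppose that $r_j\in C_b^2$ and that $a=\sum_jr_j\,jj^\top$ is uniformly positive definite. Let $V$ solve $\dif V=\sum_jj\,r_j(V)\,\dif t+N^{-1/2}a(V)^{1/2}\dif W$ with $V_0=X_0$. Then \eqref{tv} and \eqref{coup} hold for $X$ and $V$ with $\eta=N^{-1/2}$.
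\end{corollary}

Indeed, take $S=L=E=\R^d$ and $F(v)=v+\sum_jj\,r_j(v)$. Both processes have $\beta=0$ and $\Gamma=a$. If the hypotheses hold only near a compact set, one can modify the rates outside it, and \eqref{coup} holds until one of the two processes leaves that set.

\subsection{Optimality, and failure of the linear noise approximation}

\begin{theorem}\label{t:sharp}
Let $|D|=1$, record the single channel $\phi=1$, and let $\kappa>0$. The partitions are arbitrary.
\begin{enumerate}
\item[(i)] Let $w=0$ and $\nu_0=0$, and let $I=I(t)$ be periodic with $f(I(t))$ not constant. Let $X^N$ be any processes with continuous paths that are admissible for the coefficients of \eqref{new}, with $\eta=\eps$ and constants independent of $N$. There is a step $h$ such that, for every $\sigma>0$,
\[
T_N/N\to\infty\quad\Longrightarrow\quad\liminf_{N\to\infty} d_{T_N}(\nu,X^N)\ge1-\kappa .
\]
\item[(ii)] Let $w=1$, $I=0$ and $\nu_0=\frac12$ (so that the $l(k)$ are even). Let $f$ be increasing with $f(\frac12)=\frac12$ and $f'(\frac12)>1$. There are $h$ and $\sigma$ such that the solution $U$ of \eqref{lna} satisfies
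\[
T_N/\log N\to\infty\quad\Longrightarrow\quad\liminf_{N\to\infty} d_{T_N}(\nu,U)\ge1-\kappa .
\]
\end{enumerate}
\end{theorem}

Part (i) covers \eqref{new} and every modification of it, Markovian or not, that changes the drift by $O(N^{-1})$ and the noise covariance by a relative amount $O(N^{-1/2})$. Thus no such diffusion has a longer horizon for all networks. What eventually reveals the network is the third cumulant of its jumps.

\section{Discussion and extensions}\label{s:disc}

Of the two equations proposed in \cite{BR}, the first has no solution and the second may fail just beyond time $\log N$. Equation \eqref{new} attains the horizon $N$. Every statistic of a recording of duration $o(N)$, such as a sequence of switches between states or the timing of bursts, has asymptotically the same law for \eqref{new} as for the network. The bound is uniform over families of coefficients with common constants and a common $B$. Hence a test or estimator calibrated on the Langevin equation is also calibrated on the network.

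A long-time theorem in this generality has to compare two random processes. In the example of Theorem \ref{t:sharp}(ii) the solution of \eqref{wc} is constant, while \eqref{away} below shows that the network moves a macroscopic distance away from it. In particular, the uniform-in-time law of large numbers stated as Theorem 2.2 in the arXiv version of \cite{BR} requires a stability hypothesis.

Our results have limits. They give no information for $T\gg N$, and thus none on exponentially rare transitions. The scale $T\sim N$, on which a bump wanders over a macroscopic distance, is the borderline case. Theorem \ref{t:sharp} is a worst-case statement, and particular networks may admit better approximations. We do not track the dependence of the constants on the recording scheme. Finally, the noise must be non-degenerate, which excludes absorbing states.

\section{Proofs of the main results}\label{s:proofs}

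We use It\^o's formula in Hilbert spaces \cite{Metivier} and the Burkholder--Rosenthal inequality. For the martingale of an admissible process, the latter gives
\begin{equation}\label{bdg}
\Bigl\|\sup_{t\le s\le t+h}|M_s-M_t|\Bigr\|_p\le C_p(\sqrt h+\eps).
\end{equation}

\subsection{Proof of Theorem \ref{t:no} (Non-existence)}

(a)\quad Stop all processes at $\tau$ and put $\mu_t=V_t+F(V_t,t)$. Quadratic variations are non-decreasing and $\mu$ is continuous. So almost surely $\langle\mu_t,\phi^2\rangle\ge0$ for all $t\le\tau$ and all $\phi\in S$. If $\psi\in S$ is non-negative and $r>0$, then $\sqrt{\psi+r}\in S$. Hence $\mu_t$ is a non-negative functional, that is, a finite measure on $\overline D$.

Put $u_t=u(V_t,t)$ and $k_t(x,y)=f'(u_t(x))w(x,y)$. By hypothesis, $c_0=\int k_0(x_0,y)^2\mu_0(\dif y)>0$. Let $\tau'$ be the minimum of $\tau$, $1$, and the first time at which $|V_t-\nu_0|\ge1$ or $\int k_t(x_0,y)^2\mu_t(\dif y)\le c_0/2$. By continuity, $\tau'>0$ on $\{\tau>0\}$. Up to time $\tau'$, the mass of $\mu_t$ is bounded, and $k_t$ is bounded and Lipschitz, with deterministic constants.

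\medskip
(b)\quad Let $A\subset D$ be an open ball centred at $x_0$ of small volume $v$. Approximate $\mathbb I_A$ boundedly and pointwise by smooth functions. Dominated convergence and Doob's inequality extend the martingale problem, up to time $\tau'$, to the test function $\mathbb I_A$. Put
\[
Z_t=\mu_t(A)=V_t(A)+\int_Af(u_t(x))\,\dif x,\qquad g_t(y)=\int_Ak_t(x,y)\,\dif x .
\]
By It\^o's formula, $Z$ is a continuous semimartingale with martingale part $M(\mathbb I_A)+\int\langle\dif M,g\rangle$ and drift
\[
-Z_t+\int_A\Bigl[2f(u_t)+f'(u_t)\bigl(\langle F(V_t,t)-V_t,w(x,\cdot)\rangle+\partial_tI\bigr)+\frac{\eps^2}2f''(u_t)\langle\mu_t,w(x,\cdot)^2\rangle\Bigr]\dif x\le Cv .
\]
As $v\to0$ we have $g_t=v\,(k_t(x_0,\cdot)+o(1))$ uniformly. So for small $v$, $|g_t|\le\frac14$ and $\int g_t^2\,\dif\mu_t\ge c_0v^2/4$. The quadratic variation of $Z$ therefore grows at rate
\[
\eps^2\int(\mathbb I_A+g_t)^2\,\dif\mu_t\ge\eps^2\Bigl(\frac{Z_t}2+\int g_t^2\,\dif\mu_t\Bigr)\ge c\,(Z_t+v^2),
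\]
with $c$ independent of $v$.

\medskip
(c)\quad The process $\psi_t=\sqrt{Z_t+v^2}$ takes values in $[v,C]$. Its drift is at most
\[
\frac{Cv}{2\psi_t}-\frac{c\,\psi_t^2}{8\psi_t^3}\le-c'
\]
for small $v$, with $c'>0$ independent of $v$. Hence $c'\,\EX\tau'\le\psi_0\le C\sqrt v$. Letting $v\to0$ gives $\tau'=0$, and so $\tau=0$, almost surely.\qed

\subsection{Proof of Theorem \ref{t:inv} (Invariance principle)}

We construct a law $Q$ on recordings, depending only on $F,a,x_0,\eps$ and the scheme. We then show that the recording of any admissible process has relative entropy at most $C\eta^2$ per sample with respect to $Q$. The recording itself is used to follow the signal, so that the equation is always linearised at a point within $O(\eps)$ of the true state. This replaces the stability assumption.

\medskip
(a) \emph{An observer.} Choose an orthonormal basis $(\varphi_i)$ of $S$ that is orthogonal in $L$. The vectors $\varphi_i'=\varphi_i/|\varphi_i|_L^2$ form the dual orthonormal basis of $E$. Let $\Pi$ be the orthogonal projection of $E$ onto the span of $\varphi_1',\dots,\varphi_{m_0}'$, with $m_0$ so large that $\|B(1-\Pi)\|\le\frac14$.

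Adding channels, or dividing $h$ by an integer, can only increase $d_T$. We may thus assume that $\varphi_1,\dots,\varphi_{m_0}$ are among the channels and that $h$ is small. After division by $\sigma$, the recording reads $Y_k=HX_{t_k}+\eps\gamma_k$ with $H:E\to\R^m$ bounded. There is a linear map $K:\R^m\to L$ with $KH=\Pi$.

Define the observer $\hat X$ by $\hat X_0=x_0$, by the equation $\frac{\dif}{\dif t}\hat X=-\hat X+F(\hat X,t)$ between sampling times, and by
\[
\hat X_{t_k}=\hat X_{t_k-}+\eps Ky_k,\qquad y_k=\eps^{-1}(Y_k-H\hat X_{t_k-}).
\]
The map $(Y_k)\mapsto(y_k)$ is a bijection that does not depend on the signal, so we may work with the $y_k$. Almost surely $X$ does not jump at sampling times. The error $\xi=(X-\hat X)/\eps$ therefore satisfies
\begin{equation}\label{reset}
y_k=H\xi_{t_k-}+\gamma_k,\qquad \xi_{t_k}=\xi_{t_k-}-Ky_k=(1-\Pi)\xi_{t_k-}-K\gamma_k .
\end{equation}

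\begin{lemma}\label{l:obs}
Let $G_t$ be operators with $|G_tz|_L\le|Bz|$. Suppose that $\dif z=(-z+G_tz)\,\dif t+\dif\Psi$ on $[t_k,t_{k+1})$ and that $z_{t_k}=(1-\Pi)z_{t_k-}-K\gamma_k$. Put $\omega=|\gamma_k|+\sup_{t_k\le t<t_{k+1}}|\Psi_t-\Psi_{t_k}|$. If $h$ is small in terms of $\|B\|$, then
\[
|z_{t_{k+1}-}|\le(1-h/2)|z_{t_k-}|+C\omega,\qquad\sup_{t_k\le t<t_{k+1}}|z_t|\le C(|z_{t_k-}|+\omega).
\]
\end{lemma}

\begin{proof}
The equation is linear along each path. By Gronwall's inequality, $\Psi$ and $\gamma_k$ contribute at most $C\omega$. The homogeneous solution started from $z^0=(1-\Pi)z_{t_k-}$ stays within $Ch|z^0|$ of $z^0$. At the end of the interval it therefore equals $(1-h)z^0+\int G_tz^0\,\dif t+O(h^2|z^0|)$. Now use $|G_tz^0|\le|z^0|/4$ and $|z^0|\le|z_{t_k-}|$.
\end{proof}

Apply the lemma to $\xi$, with $G_t=\int_0^1F'(\hat X_t+\theta\eps\xi_t,t)\,\dif\theta$ and $\dif\Psi=\beta\,\dif t+\dif M$. Using \eqref{bdg} and summing a geometric series, we obtain, for all $p$ and uniformly in $k$,
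\begin{equation}\label{mom}
\Bigl\|\sup_{t_k\le t<t_{k+1}}|\xi_t|\Bigr\|_p+\|y_k\|_p\le C_p .
\end{equation}

\medskip
(b) \emph{A Gaussian likelihood.} Fix $n$, put $t=t_n$, and fix a value $\by=(y_1,\dots,y_n)$. This makes $\hat X$ a deterministic path. Put
\[
A_s=-1+F'(\hat X_s,s),\qquad a_s=a_s[\hat X].
\]
On $[t_k,t_{k+1})$ these depend only on $y_1,\dots,y_k$. Let $W$ be a cylindrical Wiener process on $L$. Let $\zeta$ solve $\dif\zeta=A_s\zeta\,\dif s+a_s^{1/2}\dif W$ between sampling times, with $\zeta_{t_k}=\zeta_{t_k-}-Ky_k$. With $g$ the standard normal density on $\R^m$, define
\[
\Lambda_s(z)=\EX\Bigl[\prod_{s<t_k\le t}g(y_k-H\zeta_{t_k-})\,\Big|\,\zeta_s=z\Bigr].
\]
Let $\mathcal G_s=\langle A_sz,\nabla\rangle+\frac12\tr(a_s\nabla^2)$. Then $\Lambda_t=1$, and
\begin{equation}\label{back}
(\partial_s+\mathcal G_s)\Lambda_s=0\ \text{ between sampling times},\qquad
\Lambda_{t_k-}(z)=g(y_k-Hz)\,\Lambda_{t_k}(z-Ky_k).
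\end{equation}
Since $\zeta_{t_k-}$ does not depend on $y_k,\dots,y_n$, we can integrate successively over $y_n,y_{n-1},\dots$ and obtain
\begin{equation}\label{norm}
\int\Lambda_s(z)\prod_{s<t_k\le t}\dif y_k=1\qquad\text{for every }z\in E.
\end{equation}

The vector $(H\zeta_{t_k-})_{s<t_k\le t}$ has the form $Oz+o+\mathcal C\dot W$, with linear maps $O$ and $\mathcal C$. So $\Lambda_s(z)$ is the density of the normal law with mean $Oz+o$ and covariance $1+\mathcal C\mathcal C^*$, evaluated at $(y_k)_{s<t_k\le t}$. Thus $\log\Lambda_s$ is quadratic in $z$, with Hessian $-J_s$, where
\[
J_s(z,z)=Oz\cdot(1+\mathcal C\mathcal C^*)^{-1}Oz=\min_{\theta}\Bigl\{\int_s^t|\theta_r|_L^2\,\dif r+|Oz+\mathcal C\theta|^2\Bigr\}.
\]
Here $Oz+\mathcal C\theta=(Hz_{t_k})_k$, where $\dot z_r=A_rz_r+a_r^{1/2}\theta_r$ and $z_s=z$. The control $\theta_r=-\e^{-(r-s)}a_r^{-1/2}F'(\hat X_r,r)z$ cancels the feedback and gives $z_r=\e^{-(r-s)}z$. Hence, for all $s$, $n$ and $\by$,
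\begin{equation}\label{J}
0\le J_s(z,z)\le C|B_0z|^2,\qquad |B_0z|^2:=|Bz|^2+|Hz|^2 .
\end{equation}
The operator $B_0$ is Hilbert--Schmidt, so $J_s$ has bounded trace.

Let $\chi_s(z)=\nabla\log\Lambda_s(z)\in S$. We have $\Lambda_s(z+v)=\Lambda_s(z)\exp(\langle v,\chi_s(z)\rangle-\frac12J_s(v,v))$. By \eqref{norm} and \eqref{J}, for every fixed $v\in E$,
\[
\int \e^{\langle v,\chi_s(z)\rangle}\Lambda_s(z)\prod_{s<t_k\le t}\dif y_k\le \e^{C|B_0v|^2}.
\]
Take $v=c_1\sum_{i\le j}\gamma_i'\varphi_i'$ with independent standard normal $\gamma_i'$, and average. For small $c_1$ the average of the right-hand side is bounded uniformly in $j$, because $B_0$ is Hilbert--Schmidt. Letting $j\to\infty$ gives
\begin{equation}\label{score}
\int \e^{c|\chi_s(z)|_S^2}\,\Lambda_s(z)\prod_{s<t_k\le t}\dif y_k\le C\qquad\text{for every }z\in E.
\end{equation}

\medskip
(c) \emph{The Kalman filter and its stability.} Define $\hat\zeta_s\in E$ and symmetric operators $\Sigma_s:S\to E$ by $\hat\zeta_0=0$, $\Sigma_0=0$, and
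\[
\frac{\dif}{\dif s}\hat\zeta=A\hat\zeta,\qquad\dot\Sigma=A\Sigma+\Sigma A^*+a
\]
between sampling times. At time $t_k$, writing $-$ and $+$ for the values before and after, put
\[
\Sigma_+=\Sigma_--\Sigma_-H^*(1+H\Sigma_-H^*)^{-1}H\Sigma_-,\qquad
\hat\zeta_+=\hat\zeta_-+\Sigma_+H^*(y_k-H\hat\zeta_-)-Ky_k .
\]
We define $Q$ to be the law under which $y_k$, given its predecessors, is normal with mean $H\hat\zeta_{t_k-}$ and covariance $1+H\Sigma_{t_k-}H^*$.

We first claim that, for all $s$ and $\by$,
\begin{equation}\label{Sigma}
0\le\langle\Sigma_s\phi,\phi\rangle\le C|\phi|_L^2 .
\end{equation}
Keep the coefficients fixed, and let $\zeta^0$ solve the linear equation of (b) from $0$, without the jumps. By the formulas for Gaussian conditioning, $\Sigma_s$ is the conditional covariance of $\zeta^0_s$ given $H\zeta^0_{t_k}+\gamma_k$, $t_k\le s$. It is therefore at most the error covariance of any estimator based on these data. Use the linear version of the observer in (a). Its error $z$ satisfies the hypotheses of Lemma \ref{l:obs} with $G_r=F'(\hat X_r,r)$ and $\dif\Psi=a^{1/2}\dif W$, so $\EX|z_r|^2\le C$. Moreover,
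\[
z_s=\int_0^s\e^{-(s-r)}\bigl(G_rz_r\,\dif r+a_r^{1/2}\dif W_r\bigr)-\sum_{t_k\le s}\e^{-(s-t_k)}K(Hz_{t_k-}+\gamma_k).
\]
Since $G_r$ and $K$ map boundedly into $L$, we get $\EX\langle z_s,\phi\rangle^2\le C|\phi|_L^2$. This proves \eqref{Sigma}.

Now fix $\phi\in S$ with $|\phi|_S\le1$. Define $\phi_s$ backwards from $\phi_t=\phi$ by
\[
\dot\phi_s=-A_s^*\phi_s,\qquad \phi_-=\phi_+-H^*H\Sigma_+\phi_+\ \text{ at each }t_k\le t.
\]
Put $p_s=\Sigma_s\phi_s$. Between sampling times, $\dot p=Ap+a\phi$. Since $\Sigma_+=\Sigma_--\Sigma_-H^*H\Sigma_+$, the function $p$ is continuous at sampling times. The quantity $\mathcal E_s=\langle p_s,\phi_s\rangle$ increases by $|Hp_{t_k}|^2$ at $t_k$. In between, by (H2) and \eqref{Sigma},
\[
\dot{\mathcal E}_s=\langle a_s\phi_s,\phi_s\rangle\ge c|\phi_s|_L^2\ge c\,\mathcal E_s .
\]
As $\mathcal E_t\le C$ and $\mathcal E_0=0$, it follows that
\[
\int_0^s|\phi_r|_L^2\,\dif r+\sum_{t_k\le s}|Hp_{t_k}|^2\le C\mathcal E_s\le C\e^{-c(t-s)} .
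\]
Insert this, and the bound $|F'^*\psi|_S\le\|B\|\,|\psi|_L$, into
\[
\phi_s=\e^{-(t-s)}\phi+\int_s^t\e^{-(r-s)}F'(\hat X_r,r)^*\phi_r\,\dif r-\sum_{s<t_k\le t}\e^{-(t_k-s)}H^*Hp_{t_k}.
\]
Together with \eqref{Sigma}, this gives a constant $\lambda>0$ such that, for all $n$ and $\by$,
\begin{equation}\label{decay}
|\phi_s|_S+|p_s|\le C\e^{-\lambda(t-s)} .
\end{equation}

\medskip
(d) \emph{A Stein identity.} Define
\[
\ell_s(z)=\langle z-\hat\zeta_s,\phi_s\rangle-\langle p_s,\chi_s(z)\rangle,\qquad
\Upsilon_s=\ell_s\Lambda_s=\langle z-\hat\zeta_s,\phi_s\rangle\Lambda_s-\langle p_s,\nabla\Lambda_s\rangle .
\]
We claim that $\Upsilon$ also satisfies \eqref{back}. Between sampling times, the equations for $\phi$, $\hat\zeta$ and $p$ give
\begin{align*}
(\partial_s+\mathcal G_s)\bigl(\langle z-\hat\zeta,\phi\rangle\Lambda\bigr)&=\langle a\phi,\nabla\Lambda\rangle,\\
(\partial_s+\mathcal G_s)\langle p,\nabla\Lambda\rangle&=\langle\dot p-Ap,\nabla\Lambda\rangle=\langle a\phi,\nabla\Lambda\rangle .
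\end{align*}
At $t_k$ we need $\ell_-(z)=\ell_+(z-Ky_k)$. Since $\chi_-(z)=H^*(y_k-Hz)+\chi_+(z-Ky_k)$, this amounts to
\[
\langle z-\hat\zeta_-,\phi_-\rangle-Hp\cdot(y_k-Hz)=\langle z-Ky_k-\hat\zeta_+,\phi_+\rangle .
\]
Both sides equal $\langle z-\hat\zeta_-,\phi_+\rangle-Hp\cdot(y_k-H\hat\zeta_-)$, which proves the claim. At the endpoints,
\begin{equation}\label{ends}
\Upsilon_0(0)=0,\qquad\Upsilon_t(z)=\langle z-\hat\zeta_t,\phi\rangle .
\end{equation}

The function $\langle\hat\zeta_s,\phi_s\rangle$ is constant between sampling times and jumps by $Hp_{t_k}\cdot y_k-\langle Ky_k,\phi_{t_k}\rangle$ at $t_k$. Also $\ell_s$ is affine, with gradient $\phi_s+J_sp_s$. So \eqref{J} and \eqref{decay} yield
\begin{equation}\label{ell}
|\ell_s(z)|+|\nabla\ell_s|_S\le C\e^{-\lambda(t-s)}\Bigl(1+|z|+|\chi_s(z)|_S+\sum_{t_k\le s}\e^{-\lambda(s-t_k)}|y_k|\Bigr).
\end{equation}

\medskip
(e) \emph{Interpolation.} With $\by$ still fixed, $\xi=(X-\hat X)/\eps$ is a semimartingale in the filtration of the signal. Put
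\[
Z_s=\prod_{t_k\le s}g(y_k-H\xi_{t_k-}),\qquad q_s(\by)=\EX[Z_s\Lambda_s(\xi_s)],\qquad r_s(\by)=\EX[Z_s\Upsilon_s(\xi_s)],
\]
where the expectation is over the signal. By \eqref{reset}, $q_t$ is the true density of $(y_1,\dots,y_n)$. By \eqref{ends}, $r_0=0$ and
\[
r_t/q_t=\EX[\langle\xi_t-\hat\zeta_t,\phi\rangle\mid\by].
\]

By \eqref{reset} and \eqref{back}, $q_s$ and $r_s$ are continuous at sampling times. In between we apply It\^o's formula. The derivatives of $\Lambda_s$ and $\Upsilon_s$ grow at most linearly and $X$ has all moments, so the martingale terms have mean zero. We obtain
\[
\dot q_s=\EX[Z_s\mathcal D_s\Lambda_s],\qquad\dot r_s=\EX[Z_s\mathcal D_s\Upsilon_s],
\]
where, with all derivatives evaluated at $\xi_s$,
\begin{align*}
\mathcal D_s\psi={}&\langle b_s,\nabla\psi\rangle+\tfrac12\tr\bigl((\Gamma_s-a_s)\nabla^2\psi\bigr)\\
&+\int\Bigl(\psi(\xi_s+z)-\psi(\xi_s)-\langle z,\nabla\psi\rangle-\tfrac12\nabla^2\psi(z,z)\Bigr)n_s(\dif z)
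\end{align*}
and $b_s=\beta_s+\eps^{-1}(F(X_s,s)-F(\hat X_s,s))-F'(\hat X_s,s)\xi_s$.

Write $\chi=\chi_s(\xi_s)$ and $\Lambda=\Lambda_s(\xi_s)$. Then $\nabla\Lambda_s=\chi\Lambda$, and $\nabla^2\Lambda_s=(\chi\otimes\chi-J_s)\Lambda$ has trace norm at most $(|\chi|_S^2+C)\Lambda$. On a ball of fixed radius around $\xi_s$, the derivatives of $\Lambda_s$ up to order three are bounded by $C\e^{C|\chi|_S}\Lambda$. Also $\int|z|^3n_s(\dif z)\le C\eps\tr\Gamma_s$. Put
\[
\omega_s=|b_s|+\|\Gamma_s-a_s\|+\eps\tr\Gamma_s,\qquad
\Xi_s=\e^{C|\chi|_S}\Bigl(1+|\xi_s|+\sum_{t_k\le s}\e^{-\lambda(s-t_k)}|y_k|\Bigr).
\]
Taylor's formula, the product rule and \eqref{ell} give
\begin{equation}\label{weights}
|\mathcal D_s\Lambda_s|\le C\omega_s\Xi_s\Lambda,\qquad
|\mathcal D_s\Upsilon_s|\le C\e^{-\lambda(t-s)}\omega_s\Xi_s\Lambda,\qquad
|\Upsilon_s(\xi_s)|\le C\e^{-\lambda(t-s)}\Xi_s\Lambda .
\end{equation}

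Now let $\by$ vary, and consider the measure $\PR_s=Z_s\Lambda_s(\xi_s)\,\dif\PR\,\dif\by$. By \eqref{norm} it is a probability measure, under which the signal and the samples $(y_k)_{t_k\le s}$ have their true joint law. The later samples have conditional density $\Lambda_s(\xi_s)$. The variable $\omega_s$ involves only the signal and the samples up to time $s$. By (H1) and (H2),
\[
|b_s|\le|\beta_s|+C\eps|\xi_s|^2,\qquad
\|a_s[X]-a_s\|\le C\eps\Bigl(|\xi_s|+\int_0^s\e^{-(s-r)}|\xi_r|\,\dif r\Bigr).
\]
Admissibility, \eqref{mom} and \eqref{score} therefore show that
\begin{equation}\label{hyb}
\|\omega_s\|_{L^p(\PR_s)}\le C_p\eta,\qquad\|\Xi_s\|_{L^p(\PR_s)}\le C_p .
\end{equation}

The $\by$-marginal of $\PR_s$ has density $q_s>0$, and
\[
\frac{\dif}{\dif s}\frac{r_s}{\sqrt{q_s}}=\sqrt{q_s}\,\Bigl(\frac{\dot r_s}{q_s}-\frac12\,\frac{r_s}{q_s}\,\frac{\dot q_s}{q_s}\Bigr).
\]
The three ratios are the $\PR_s$-conditional expectations, given $\by$, of $\mathcal D_s\Upsilon_s/\Lambda$, $\Upsilon_s/\Lambda$ and $\mathcal D_s\Lambda_s/\Lambda$. By \eqref{weights}, \eqref{hyb} and the inequalities of Jensen and H\"older, the right-hand side has $L^2(\dif\by)$-norm at most $C\eta\,\e^{-\lambda(t-s)}$. Integrate over $s\in[0,t]$ and use $r_0=0$. This proves the key estimate
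\begin{equation}\label{key}
\EX\,\bigl|\EX[\langle\xi_{t_n}-\hat\zeta_{t_n},\phi\rangle\mid y_1,\dots,y_n]\bigr|^2=\int\frac{r_t^2}{q_t}\,\dif\by\le C\eta^2,
\end{equation}
uniformly in $n$.

\medskip
(f) \emph{Relative entropy.} Let $\pi_n$ and $\pi^Q_n$ be the conditional densities of $y_n$ given its predecessors, under the true law and under $Q$. Differentiating $q_t$ in $y_n$, and using the update formulas of (c), we find
\[
\nabla\log\pi_n=\EX[H\xi_{t_n-}\mid\by]-y_n,\qquad
\nabla\log\pi_n^Q=H(\hat\zeta_{t_n}+Ky_n)-y_n .
\]
By \eqref{reset}, their difference is $\EX[H(\xi_{t_n}-\hat\zeta_{t_n})\mid\by]$.

The Gaussian logarithmic Sobolev inequality \cite{Gross} states that the relative entropy of a density $\pi$ with respect to a normal density $\pi^Q$ with covariance $\mathsf S$ is at most $\frac12\|\mathsf S\|\int|\nabla\log(\pi/\pi^Q)|^2\pi$. Here $\|\mathsf S\|\le C$ by \eqref{Sigma}. So \eqref{key}, applied to each channel, bounds the expected relative entropy of $\pi_n$ with respect to $\pi_n^Q$ by $C\eta^2$. By the chain rule, the recording up to time $T$ has relative entropy at most $CT\eta^2$ with respect to $Q$. The same holds for $X'$. Pinsker's inequality and the triangle inequality give \eqref{tv}.

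\medskip
(g) \emph{The coupling.} We may assume $T\le N$, since otherwise \eqref{coup} is trivial. Fix any scheme as in (a). Couple the two recordings so that they agree except with probability $C\sqrt T\eta$, and then sample $X$ and $X'$ from their conditional laws given the recordings. When the recordings agree, so do the observers, and $|X_t-X_t'|\le\eps(|\xi_t|+|\xi_t'|)$ on $[0,T]$. By \eqref{mom},
\[
\PR\Bigl[\sup_{t\le T}|\xi_t|>\tfrac12N^\kappa\Bigr]\le C_p\,T\,N^{-\kappa p},
\]
and likewise for $\xi'$. For large $p$ this is at most $C\eta$, which proves \eqref{coup}.\qed

\subsection{Proof of Theorem \ref{t:main} (Long-time approximation)}\label{s:pfmain}

We may assume $\eta\le1$, and we verify the hypotheses of Theorem \ref{t:inv}.

\medskip
(a)\quad Condition (H1) holds with $(Bz)(x)=\|f'\|_0\langle z,w(x,\cdot)\rangle$. This operator is Hilbert--Schmidt from $E$ to $L$, since $\int_D|w(x,\cdot)|_S^2\,\dif x<\infty$. Let $a_t[v]$ be multiplication by $F(v_t,t)+\rho_t[v]$, where
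\[
\rho_t[v]=\e^{-t}\nu_0+\int_0^t\e^{-(t-s)}F(v_s,s)\,\dif s .
\]
Then (H2) holds, because $f$ is bounded above and below and $F$ is Lipschitz from $E$ to $L^\infty(D)$. The solution of \eqref{new} is admissible, with $\beta=0$, $\Gamma_t=a_t[V]$ and no jumps.

\medskip
(b)\quad For the network, write $\nu_t=\nu_0+\int_0^t(-\nu_s+\bar F(\nu_s,s))\,\dif s+\eps M_t$. The jumps of $M$ are $\pm\eps\,\mathbb I_{D_k}/|D_k|$, which have norm at most $C\eps$. Moreover,
\[
\eps\beta_t=\bar F(\nu_t,t)-F(\nu_t,t),\qquad\Gamma_t(\phi,\psi)=\int_D\bigl(\nu_t+\bar F(\nu_t,t)\bigr)\,\bar\phi\,\bar\psi\,\dif x .
\]
Let $m_t=1+\int_D\nu_t\,\dif x$. The number of active neurons is dominated by an infinite-server queue with arrival rate $N|D|\,\|f\|_0$ that starts with at most $N|D|$ customers. Hence $\|m_t\|_p\le C_p$ uniformly in $t$ and $N$. Clearly $|\nu_t|+\tr\Gamma_t\le Cm_t$.

The function $u=u(\nu_t,t)$ has Lipschitz constant at most $Cm_t$. Since $\int_{D_k}(u-\bar u_k)\,\dif x=0$,
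\[
\int_{D_k}\phi\,(f(u)-f(\bar u_k))=\int_{D_k}(\phi-\bar\phi_k)(f(u)-f(\bar u_k))+\bar\phi_k\int_{D_k}\bigl(f(u)-f(\bar u_k)-f'(\bar u_k)(u-\bar u_k)\bigr).
\]
This is at most $C|D_k|\,\delta^2m_t^2\,|\phi|_S$ in absolute value. Thus $|\beta_t|\le C\delta^2m_t^2/\eps\le C\eta\,m_t^2$.

Next, $\nu_t+\bar F$ is constant on cells, so
\[
\bigl|\langle\nu_t+\bar F,\phi\psi\rangle-\Gamma_t(\phi,\psi)\bigr|=\Bigl|\int_D(\nu_t+\bar F)(\phi-\bar\phi)(\psi-\bar\psi)\,\dif x\Bigr|\le C\delta^2m_t|\phi|_S|\psi|_S .
\]
As $S$ is an algebra, it follows that
\[
\|\Gamma_t-a_t[\nu]\|\le C\bigl(\delta^2m_t+\eps|\beta_t|+|\nu_t-\rho_t[\nu]|\bigr).
\]
Finally,
\begin{equation}\label{close}
\nu_t-\rho_t[\nu]=\eps\int_0^t\e^{-(t-s)}(\beta_s\,\dif s+\dif M_s),
\end{equation}
and by \eqref{bdg} this has all moments of order $\eps$. So $\nu$ is admissible, and Theorem \ref{t:inv} applies.

If $\bar F$ is used in place of $F$, then (H1) and (H2) hold with the same $B$ and uniform constants. Now $\beta=0$, and the same estimates give $\eta=\eps+\delta^2$.

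\medskip
(c)\quad It remains to justify Remark \ref{r:sigmoid}. We may assume $T\le N$. Choose $R$ such that $|u(v,t)|\le R$ whenever $v$ is within distance one, in $E$, of a function with values in $[0,\max(1,\|f\|_0)]$. Change $f$ outside $[-R-1,R+1]$ so that $\inf f>0$, without increasing $\|f\|_0$. By \eqref{close} and its analogue for $V$, each modified process stays within distance one of its $\rho$ up to time $T$, except with probability $C_pN\eps^p$. On that event it coincides with the unmodified process. Take $p=3$.\qed

\subsection{Proof of Theorem \ref{t:sharp} (Optimality)}

In both parts we exhibit a statistic that separates the two recordings. We take $h\le1$ and $N$ so large that $\eps\le h$. We write $T=T_N$, and use $M,\beta,\Gamma$ for the components along $\phi=1$. Constants $C$ do not depend on $h$ or $\sigma$, and $o(1)$ refers to $N\to\infty$ with $h$ and $\sigma$ fixed.

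\medskip
(i)\quad Here $F=f(I(t))$ and $\rho(t)$ are deterministic and constant in space. Put $a(t)=f(I(t))+\rho(t)$. For either process let $x_t=(\langle X_t,1\rangle-\rho(t))/\eps$. Then
\[
\dif x=(-x+\beta)\,\dif t+\dif M,\qquad\|\beta_t\|_p+\|\Gamma_t-a(t)\|_p\le C_p\eps .
\]
For the network this holds on any partition, since $\beta=0$ and $\Gamma_t=a(t)+\eps x_t$.

Fix $k$. For $t_k\le s\le t_{k+1}$ put
\[
e_s=\e^{-(t_{k+1}-s)},\qquad m_s=\int_{t_k}^se_r(\beta_r\,\dif r+\dif M_r),\qquad v_s=\int_{t_k}^se_r^2\,a(r)\,\dif r .
\]
From the recording we can compute
\[
\Delta_k=\eps^{-1}\bigl(Y_{k+1}-\rho(t_{k+1})-\e^{-h}(Y_k-\rho(t_k))\bigr)=m_{t_{k+1}}+\sigma(\gamma_{k+1}-\e^{-h}\gamma_k)
\]
and the Hermite polynomial $\mathcal H_k=\Delta_k^3-3\bigl(v_{t_{k+1}}+\sigma^2(1+\e^{-2h})\bigr)\Delta_k$. Averaging over the measurement noise turns $\mathcal H_k$ into the value of $m^3-3vm$ at $t_{k+1}$. By It\^o's formula, this equals a martingale increment plus
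\[
\int_{t_k}^{t_{k+1}}\Bigl[3(m_s^2-v_s)e_s\beta_s+3m_se_s^2(\Gamma_s-a(s))+e_s^3\int z^3n_s(\dif z)\Bigr]\dif s .
\]
Since $\|m_s\|_p\le C_p\sqrt h$, the first two terms contribute at most $C\eps h^{3/2}$ in $L^2$. The third vanishes for a continuous process. For the network, $\int z^3n_s(\dif z)=\eps(\dot\rho(s)-\eps x_s)$, so the third term contributes $\eps h\dot\rho(t_k)$, up to $C\eps h^2$ in $L^2$.

Now put $\mathcal S=(\eps T)^{-1}\sum_k\dot\rho(t_k)\mathcal H_k$. The martingale increments are orthogonal. Given the signal, the terms caused by measurement noise are centred and one-dependent. Together they contribute $O(1/(\eps\sqrt T))=o(1)$ to $\mathcal S$ in $L^2$. The limit $c_*=\lim_{T\to\infty}T^{-1}\int_0^T\dot\rho^2\,\dif t$ exists, and it is positive because $f(I(t))$ is periodic and not constant. We conclude that
\[
\|\mathcal S\|_2\le C\sqrt h+o(1)\ \text{ for }X^N,\qquad\|\mathcal S-c_*\|_2\le C\sqrt h+o(1)\ \text{ for }\nu .
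\]
By Chebyshev's inequality, the event $\{\mathcal S>c_*/2\}$ shows that $\liminf d_T\ge1-Ch$.

\medskip
(ii)\quad Now let $x_t=\langle X_t,1\rangle-\frac12$ and $b(x)=-x+f(\frac12+x)-\frac12$. Both processes satisfy $\dif x=b(x)\,\dif t+\eps\,\dif M$ with $x_0=0$, and have moments bounded uniformly in time. For $U$ we have $\Gamma=1$. For the network,
\[
\Gamma=1+x+f(\tfrac12+x)-\tfrac12,\qquad\text{so that}\qquad x(\Gamma-1)\ge x^2 .
\]

We first show that the network leaves the unstable state. Let $\psi(x)=\log(R\eps^2+x^2)$ with a constant $R\ge1$, and put $r=x^2/(R\eps^2)$. The jumps of $x$ have size $\eps^2$ and $|\psi'''|\le C\eps^{-3}$. So the generator $\mathcal A$ of $x$ satisfies
\[
\mathcal A\psi\ge\frac{2xb(x)}{R\eps^2+x^2}+\frac\Gamma R\,\frac{1-r}{(1+r)^2}-C\eps\Gamma .
\]
On a fixed neighbourhood of $0$ we have $xb(x)\ge c_1x^2$ and $\frac12\le\Gamma\le2$. There $\mathcal A\psi\ge c$, if $R$ is large and then $\eps$ is small: the second term gives this for $r\le\frac12$, and the first for $r\ge\frac12$. Outside that neighbourhood, $\mathcal A\psi\ge-C(1+|x|)$. Hence $\mathcal A\psi\ge c-Cx^2$ everywhere.

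The martingale part of $\psi(x_t)$ has bracket at most $C\int\Gamma\,\dif t$, and $\psi(x_T)-\psi(0)\le\log N+\log(1+x_T^2)$. Since $T/\log N\to\infty$, there is $c_2>0$ such that
\begin{equation}\label{away}
\PR\Bigl[\frac1T\int_0^Tx_t^2\,\dif t\ge c_2\Bigr]\to1 .
\end{equation}

Let $\Phi_h$ be the time-$h$ flow of $\dot x=b(x)$, and take $\sigma=h^{3/2}$. Put $\tilde Y_k=Y_k-\frac12$ and
\[
\Delta_k=\eps^{-1}\bigl(\tilde Y_{k+1}-\Phi_h(\tilde Y_k)\bigr),\qquad\mathcal S=\frac1T\sum_k\tilde Y_k(\Delta_k^2-h).
\]
By Gronwall's inequality and \eqref{bdg}, $\|\Delta_k-(M_{t_{k+1}}-M_{t_k})\|_p\le C_ph^{3/2}$. Also $\|x_t-\tilde Y_k\|_p\le C_ph$ for $t\in[t_k,t_{k+1}]$. The variables $x_{t_k}\bigl((M_{t_{k+1}}-M_{t_k})^2-\int_{t_k}^{t_{k+1}}\Gamma_t\,\dif t\bigr)$ are martingale differences. Therefore, for both processes,
\[
\Bigl\|\mathcal S-\frac1T\int_0^Tx_t(\Gamma_t-1)\,\dif t\Bigr\|_2\le Ch+o(1).
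\]
The time average vanishes for $U$. For the network it is at least $c_2$ with probability tending to one, by \eqref{away}. The event $\{\mathcal S>c_2/2\}$ gives $\liminf d_T\ge1-Ch^2$.\qed

\appendix
\section{Well-posedness of the Langevin equation}

We prove Proposition \ref{p:wp}. Multiplication by $g\in L$ is a Hilbert--Schmidt operator from $L$ to $E$, with squared norm $\int_Dg^2\sum_i\varphi_i^2\,\dif x\le C|g|_L^2$. The square root is Lipschitz on $[\inf f,\infty)$. Hence the map $(v,\rho)\mapsto\sqrt{\rho^++F(v,t)}$ is globally Lipschitz from $E\times L$ into the Hilbert--Schmidt operators from $L$ to $E$. The drift is globally Lipschitz on $E\times L$.

The standard theorem for equations with Lipschitz coefficients \cite[Ch.~7]{DPZ} gives a unique global strong solution of \eqref{new} with $\rho^+$ in place of $\rho$ under the root. For every solution, with or without this replacement,
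\[
\rho_t=\e^{-t}\nu_0+\int_0^t\e^{-(t-s)}F(V_s,s)\,\dif s .
\]
Thus $0\le\rho_t\le\max(1,\|f\|_0)$, and the two equations are the same. The argument for $\bar F$ is identical. If only $f>0$ is assumed, the noise coefficient is locally Lipschitz and bounded along solutions, and the conclusion follows by localisation.\qed

\end{document}
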